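\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Implicitly oscillatory quadrilinear integrals]
{A Short Proof of Decay for Implicitly Oscillatory Quadrilinear Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Statement of the result}
Fix an open ball $B\subset\R^2$ and four real analytic submersions
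$\varphi_1,\dots,\varphi_4$ from a neighborhood of $B$ to $\R$.
Given $\eta\in C_0^\infty(B)$ and a tuple $\bff=(f_1,\dots,f_4)$ of
complex-valued functions on $\R$, put
\begin{equation}
\T(\bff)=\int_{\R^2}\prod_{j=1}^4 f_j(\varphi_j(z))\,\eta(z)\,dz .
\end{equation}
The question is whether rapid oscillation of one $f_j$ forces $\T(\bff)$ to be
small. An identity $\sum_j G_j\circ\varphi_j=0$ would let the oscillations of
the functions $e^{i\lambda G_j}$ cancel, so such identities must be excluded.

\begin{hypothesis}[Main hypothesis]\label{H:main}
If real analytic functions $G_j:\varphi_j(\Omega)\to\R$ satisfy
$\sum_{j=1}^4G_j\circ\varphi_j=0$ on a connected open set $\Omega\subset B$,
then all four are constant.
\end{hypothesis}

Write $\norm{f}_{W^{p,\sigma}}=\norm{(1-\partial^2)^{\sigma/2}f}_{L^p(\R)}$.
The two remaining hypotheses of the theorem are given in \S\ref{ss:hyp}.

\begin{theorem}\label{thm:main}
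Assume Hypotheses \ref{H:main}, \ref{H:trans} and \ref{H:aux}.
Let $2<p<\infty$ and $\eta\in C_0^\infty(B)$. Then there are $\sigma<0$ and
$C<\infty$ such that
\begin{equation}
|\T(\bff)|\le C\prod_{j=1}^4\norm{f_j}_{W^{p,\sigma}}
\qquad\text{for all } f_1,\dots,f_4\in L^p(\R).
\end{equation}
\end{theorem}

This inequality is due to Christ \cite[Theorem 1.1]{quad}, who proved it under
further auxiliary hypotheses. Our purpose is to give a short proof.
Products of three factors have a longer history. Bourgain \cite{Bou} proved an
inequality of this type in a special case, Joly, M\'etivier and Rauch \cite{JMR}
obtained a qualitative weak continuity theorem, and Christ \cite{triosc} treated
a general class of analytic data; see also Christ and Zhou \cite{CZ}.
Durcik and Roos \cite{DR} reproved Bourgain's inequality by degree lowering, and
Hsu and Lin \cite{HL} determined the analytic curves for which the related
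inequality of Christ, Durcik and Roos \cite{CDR} holds.
For four factors we know of no proof besides the original one.

That proof splits each $f_j$ into a structured and an unstructured part by a
lemma of \cite{CDR}. The unstructured parts lead to a functional equation in
three variables, whose exact solutions are classified and whose approximate
solutions are then analyzed case by case. The structured parts are handled by
the main theorem of a second paper \cite{sublevel}.

Here a single estimate, Proposition~\ref{prop:dil}, takes over most of the work
of both papers. It says that a certain average of two-parameter dilations is
smoothing, and it follows from Plancherel's theorem in logarithmic coordinates.
We use it first to replace two of the $f_j$ by local exponentials, and then to
show that the frequencies of these exponentials have approximate derivatives.
Linear algebra finishes the argument. Apart from textbook Fourier analysis, the
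only result quoted is van der Corput's estimate in several variables.

\subsection{The hypotheses, and their relation to earlier ones}\label{ss:hyp}

\begin{hypothesis}[Transversality]\label{H:trans}
At every point of $B$, any two of the four gradients $\nabla\varphi_j$ are
linearly independent.
\end{hypothesis}

Let $V_j$ be a nonvanishing analytic vector field with $V_j\varphi_j=0$. The
functions
\[
\alpha=\frac{V_3\varphi_2}{V_3\varphi_1},\qquad
\beta=\frac{V_4\varphi_2}{V_4\varphi_1}
\]
are analytic, have no zeros in $B$, and do not depend on the choice of the $V_j$.

\begin{hypothesis}[Auxiliary hypothesis]\label{H:aux}
If $(\tau_1,\tau_2)\ne(0,0)$, then there is no nonempty open subset of $B$ on
which $\tau_1\log|\alpha|+\tau_2\log|\beta|$ has the form
$h_1\circ\varphi_1+h_2\circ\varphi_2$ with $h_1,h_2$ analytic.
\end{hypothesis}

In the language of web geometry, the three-webs
$(\varphi_1,\varphi_2,\varphi_3)$ and $(\varphi_1,\varphi_2,\varphi_4)$ have
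curvature forms that are linearly independent over $\R$.

The theorem of \cite{quad} assumes Hypotheses \ref{H:main} and \ref{H:trans} and
three auxiliary hypotheses. The last of the three requires that, for every
permutation $(i,j,k,l)$ of $(1,2,3,4)$ and every $\tau\in\R$, the
function\footnote{The subscript in $|V_k\varphi_i|$ is missing from the display
in \cite[\S1]{quad}. It is present where the hypothesis is applied, in
\cite[\S4]{quad}.}
\[
\frac{V_l\varphi_i\,|V_k\varphi_i|^\tau}{V_l\varphi_j\,|V_k\varphi_j|^\tau}
\]
agree on no nonempty open set with a ratio
$(h_i\circ\varphi_i)/(h_j\circ\varphi_j)$ of analytic functions.
This implies Hypothesis~\ref{H:aux}. Indeed, if that hypothesis fails, then
dividing by a nonzero $\tau_m$ and exponentiating shows that
$\beta|\alpha|^\tau$ or $\alpha|\beta|^\tau$ is locally such a ratio, with
$(i,j)=(2,1)$. Thus Theorem~\ref{thm:main} contains the theorem of \cite{quad}.
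The other two auxiliary hypotheses are not needed. Christ expects that all three
can be dropped; we do not prove this.

\medskip
Several ideas are borrowed. Linearization on squares of side smaller than
$\lambda^{-1/2}$, and the reduction to a three term sublevel set problem, come
from \cite{triosc} and \cite{quad}. Proposition~\ref{prop:sub} is a special case
of the kind of result proved in \cite{sublevel}. In proving it we follow that
paper in removing one unknown by differences along leaves, which yields a two
term equation involving dilations, and in working from small scales up to the
unit scale. The use of dual functions in \S\ref{s:exp} is taken from Peluse and
Prendiville \cite{PP}, as adapted to the real line in \cite{DR}.
The double use of the Cauchy--Schwarz inequality is familiar from \cite{CCW} and
\cite{Gow}, and the counting of grids in \S\ref{ss:elim} is the argument of
\cite{KST}.

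\section{Parameters}\label{s:par}

The proof involves a frequency $\lambda\ge1$ and three fixed powers of it,
\[
\ell=\lambda^{-3/5},\qquad r=\lambda^{-1/3},\qquad \mu=\lambda^{-1/60}.
\]
These are chosen so that
\begin{equation}\label{par}
\lambda\ell^2=\lambda^{-1/5},\qquad
(\lambda\ell)^{-1}=r\mu^4,\qquad r^2/\ell=\mu^4,\qquad r^{1/2}\le\mu^4 .
\end{equation}
A \emph{grid interval} is an interval $[m\ell,(m+1)\ell)$ with $m\in\Z$, and a
\emph{step function} is a real function that is constant on each grid interval.
Positive constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, may
change from line to line. They never depend on $\lambda$ or $\bff$.
All sets and functions are taken to be Borel.

In \S\ref{s:exp} and \S\ref{s:eq} we work along a sequence of data for which
$\lambda\to\infty$. The index is suppressed, and finitely many terms may be
discarded. A quantity is \emph{large} if for every $c>0$ it eventually exceeds
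$\lambda^{-c}$. It is \emph{negligible} if it is $O(\lambda^{-c})$ for some
$c>0$. The same words apply to sets, through their Lebesgue measures.
Products and fixed positive powers of large quantities are large, and a large
set stays large when a negligible set is removed.

\section{Reductions}

\subsection{Local coordinates}
By a partition of unity, we may assume that $\eta$ is supported near a single
point. There we use $z=(x,y)=(\varphi_1,\varphi_2)$ as coordinates, and absorb
the Jacobian into $\eta$. Fix small closed squares $Q,Q^*$ with sides parallel
to the axes and
$\operatorname{supp}\eta\subset Q\subset\operatorname{int}Q^*$, such that any
two of the $\varphi_j$ are coordinates near $Q^*$. Fix
$\chi\in C_0^\infty(\operatorname{int}Q^*)$ with $\one_Q\le\chi\le1$.
We normalize
\[
V_3=\partial_x+\alpha\,\partial_y,\qquad V_4=\partial_x+\beta\,\partial_y .
\]
By transversality, none of $\alpha$, $\beta$, $\alpha-\beta$, $V_3\varphi_4$,
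$V_4\varphi_3$ vanishes in $Q^*$. With $\Theta=(\log|\alpha|,\log|\beta|)$,
Hypothesis~\ref{H:aux} gives
\begin{equation}\label{curv}
\partial_x\partial_y(\tau\cdot\Theta)\not\equiv0\ \text{ in }Q^*,
\qquad\text{for every }\tau\in\R^2\setminus\{0\}.
\end{equation}
The hypotheses are unchanged if the indices $1,2$ are interchanged, or if the
indices $3,4$ are.

\subsection{Fourier decomposition}
Recall the inequalities of Bernstein and Bohr for a bounded function $g$.
If $\widehat g$ is supported in $[-\rho,\rho]$, then
$\norm{g'}_\infty\lesssim\rho\norm{g}_\infty$. If $\widehat g$ vanishes in
$(-\rho,\rho)$, then $|\int_Jg|\lesssim\rho^{-1}\norm{g}_\infty$ for every
bounded interval $J$.

\begin{proposition}\label{prop:main}
Let $\lambda\ge1$ and $\norm{f_j}_\infty\le1$ for all $j$. Suppose that
$\widehat{f_3}$ is supported in $\{|\xi|\le2\lambda\}$ and $\widehat{f_4}$ in
$\{\lambda/2\le|\xi|\le2\lambda\}$. Then $|\T(\bff)|\le C\lambda^{-c}$.
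\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
Let $\sum_{k\ge0}\Pi_k$ be a smooth Littlewood--Paley decomposition of the
identity, with $\Pi_0$ localizing to $|\xi|\le2$, and $\Pi_k$ to
$2^{k-1}\le|\xi|\le2^{k+1}$ for $k\ge1$. For $\mathbf k=(k_1,\dots,k_4)$ put
$k=\max_jk_j$ and $\T_{\mathbf k}(\bff)=\T(\Pi_{k_1}f_1,\dots,\Pi_{k_4}f_4)$.
We claim that
\[
|\T_{\mathbf k}(\bff)|\lesssim2^{-ck}\prod_j\norm{f_j}_\infty .
\]
This is trivial if $k=0$. If $\max(k_3,k_4)\ge k/2>0$, it follows from
Proposition~\ref{prop:main}, with the indices $3,4$ interchanged if necessary.
Otherwise $k=k_1$, say. Then one integration by parts in $x$ gains a factor
$2^{-k/2}$, by the inequalities of Bohr and Bernstein.

Applying Cauchy--Schwarz to the product of the first two factors and the product
of the last two gives $|\T(\bff)|\lesssim\prod_j\norm{f_j}_2$. By multilinear
interpolation, $|\T_{\mathbf k}(\bff)|\lesssim2^{-c_pk}\prod_j\norm{f_j}_p$ for
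some $c_p>0$. Apply this to $\widetilde\Pi_{k_j}f_j$, where $\widetilde\Pi_m$ is
a slightly wider projection with $\Pi_m\widetilde\Pi_m=\Pi_m$. For $\sigma<0$
this gives
\[
|\T_{\mathbf k}(\bff)|\lesssim2^{-(c_p-4|\sigma|)k}
\prod_j\norm{f_j}_{W^{p,\sigma}} .
\]
Since $\T$ is continuous on $(L^p)^4$, we have
$\T(\bff)=\sum_{\mathbf k}\T_{\mathbf k}(\bff)$, and the bounds are summable if
$4|\sigma|<c_p$.
\end{proof}

\subsection{Two lemmas on analytic functions}
We quote the following form of van der Corput's estimate
\cite[Ch.~VIII, \S2.2, Proposition~5]{Stein}. Let $A$ be smooth and supported in
a ball, and let $\phi$ be real and smooth, with some partial derivative of order
$k\ge1$ at least $1$ in absolute value on that ball. Then
$|\int e^{it\phi}A|\le C|t|^{-1/k}$, uniformly for $\phi$ in a bounded subset of
$C^{k+1}$.

Fix an even $\psi\in C_0^\infty(-1,1)$ with $\widehat\psi\ge\one_{[-1,1]}$ on
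$\R$, where $\widehat\psi(\xi)=\int\psi(s)e^{-is\xi}\,ds$. A multiple of the
convolution square of a narrow even bump function will do.
Below, a function analytic on a closed box is understood to be analytic in a
neighborhood of it.

\begin{lemma}\label{lem:vdc}
Let $X\subset\R^n$ be a closed box.

{\rm(a)} If $\Psi:X\to\R^d$ is analytic, $\tau\cdot\Psi$ is nonconstant for
every $\tau\ne0$, and $A\in C_0^\infty(\operatorname{int}X)$, then
$|\int e^{i\tau\cdot\Psi}A|\le C(1+|\tau|)^{-c}$.

{\rm(b)} If $\Delta:X\to\R$ is analytic and $\Delta\not\equiv0$, then
$|\{|\Delta|\le\eps\}|\le C\eps^c$ for all $\eps>0$.
\end{lemma}

\begin{proof}
For each point of $X$ and each unit vector $\tau$, some derivative of
$\tau\cdot\Psi$ of positive order is nonzero at that point. It stays away from
zero for nearby points and nearby $\tau$. So (a) follows from the quoted
estimate by compactness and a partition of unity.
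In (b) we may assume that $\Delta$ is nonconstant. Take a cutoff $A\ge\one_X$ in
a slightly larger box. By (a), with $c<1$, the measure is at most
$\int A\,\widehat\psi(\Delta/\eps)\lesssim\int|\psi(s)|\,|s/\eps|^{-c}\,ds
\lesssim\eps^c$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $X,Y$ be closed boxes and let $M,N:X\times Y\to\R^d$ be analytic. Suppose
that for almost every $\bp\in X$, and every $\bw\in\R^d$,
\begin{equation}\label{kernel}
M(\bp,\cdot)\cdot\bw\equiv0\quad\Longrightarrow\quad
N(\bp,\cdot)\cdot\bw\equiv0 .
\end{equation}
Then for every function $\bw:X\to\R^d$ and all $\eps,\kappa>0$, the set
\[
S=\{(\bp,\zeta):\ |M(\bp,\zeta)\cdot\bw(\bp)|\le\eps,\ \
|N(\bp,\zeta)\cdot\bw(\bp)|\ge\kappa\}
\]
has measure at most $C(\eps/\kappa)^c$, with $C,c$ independent of $\bw$.
\end{lemma}

\begin{proof}
Condition \eqref{kernel} says that every $N(\bp,\zeta)$ lies in the span
$W_\bp$ of the vectors $M(\bp,\zeta')$, $\zeta'\in Y$. Let
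$k=\max_\bp\dim W_\bp$. If $k=0$, then $S$ is empty. Otherwise the Gram
determinant $\Delta(\bp,\zeta_1,\dots,\zeta_k)$ of
$M(\bp,\zeta_1),\dots,M(\bp,\zeta_k)$ is analytic and not identically zero.
Wherever $\Delta\ne0$ these vectors are a basis of $W_\bp$, and by Cramer's rule
the coefficients of $N(\bp,\zeta_1)$ in this basis are $O(1/\Delta)$.
Hence, for almost every $\bp$, if all $(\bp,\zeta_i)$ lie in $S$ then
$\Delta\le C\eps/\kappa$. By H\"older's inequality and Lemma~\ref{lem:vdc}(b),
\[
|S|^k\lesssim\int_X|\{\zeta:(\bp,\zeta)\in S\}|^k\,d\bp
\le|\{\Delta\le C\eps/\kappa\}|\lesssim(\eps/\kappa)^c. \qedhere
\]
\end{proof}

\section{Averages of dilations}

For a function $u(x,s,t)$ define
\[
\norm{u}_-^2=\int\norm{u(x,\cdot,\cdot)}_{H^{-2}(\R^2)}^2\,dx .
\]
In this section $x$ and $y$ range over the sides of $Q^*$.

\begin{proposition}\label{prop:dil}
Let $|u_1|,|u_2|\le1$, and let $u_1(x,s,t)$ vanish unless $|s|,|t|\le1$. Then
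\begin{equation}\label{dil}
\Big|\int\chi(z)\,u_1(x,s,t)\,u_2\big(y,\alpha(z)s,\beta(z)t\big)\,dz\,ds\,dt\Big|
\le C\norm{u_1}_-^{\,c}.
\end{equation}
\end{proposition}

\begin{proof}
For $\tau\in\R^2$, let $S_\tau$ be the operator on $L^2$ with kernel
$\chi(x,y)e^{i\tau\cdot\Theta(x,y)}$. The fourth power of its norm is at most
the square of the Hilbert--Schmidt norm of $S_\tau^*S_\tau$. That square is an
oscillatory integral over $Q^*\times Q^*$, with a fixed smooth compactly
supported amplitude and with phase
\[
\tau\cdot\big[\Theta(x,y)-\Theta(x',y)-\Theta(x,y')+\Theta(x',y')\big].
\]
By \eqref{curv} the phase is nonconstant when $\tau\ne0$. Hence
Lemma~\ref{lem:vdc}(a) gives
\begin{equation}\label{Stau}
\norm{S_\tau}\lesssim(1+|\tau|)^{-c_0}\qquad\text{for some }c_0\in(0,1).
\end{equation}

After reflecting $u_2$ in $s$ or $t$, we may assume that $\alpha,\beta>0$.
Let $0<\rho<\frac12$. Choose a smooth function $0\le\omega\le1$, supported in
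$[\rho,2]^2$ and equal to $1$ on $[2\rho,1]^2$, with
$\norm{\omega}_{C^2}\lesssim\rho^{-2}$. Up to an error $O(\rho)$, the integral
in \eqref{dil} is a sum of four similar terms, one for each quadrant of the
$(s,t)$ plane. We treat the term in which $u_1$ is replaced by $\omega(s,t)u_1$.
In this term we may take $u_2(y,\cdot,\cdot)$ to be supported in $[\rho/C,C]^2$.

Substitute $(s,t)=(e^{v_1},e^{v_2})$ and put
\[
U_1(x,v)=st\,\omega(s,t)\,u_1(x,s,t),\qquad U_2(y,v)=u_2(y,s,t).
\]
Then $\norm{U_1}_2+\norm{U_2}_2\lesssim\rho^{-C}$. Also
$\norm{U_1}_-\lesssim\rho^{-C}\norm{u_1}_-$ by duality, because the map
$\phi\mapsto\omega(s,t)\phi(\log s,\log t)$ has norm $O(\rho^{-C})$ on $H^2$.
The dilations have become translations, and by Plancherel's theorem in $v$ our
term equals
\begin{multline*}
\int\chi(z)\,U_1(x,v)\,U_2(y,v+\Theta(z))\,dz\,dv\\
=(2\pi)^{-2}\iint\chi(z)e^{i\tau\cdot\Theta(z)}\,
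\widehat{U_1}(x,-\tau)\,\widehat{U_2}(y,\tau)\,dz\,d\tau .
\end{multline*}
By \eqref{Stau}, followed by the inequalities of Cauchy--Schwarz and H\"older in
$\tau$, its absolute value is at most a constant times
\[
\norm{U_2}_2\Big(\iint(1+|\tau|)^{-2c_0}|\widehat{U_1}(x,\tau)|^2\,dx\,d\tau\Big)^{1/2}
\lesssim\norm{U_2}_2\,\norm{U_1}_2^{1-c_0/2}\,\norm{U_1}_-^{c_0/2}.
\]
So the left side of \eqref{dil} is $O(\rho+\rho^{-C}\norm{u_1}_-^{c_0/2})$.
We may assume that $\norm{u_1}_-$ is small, and we take $\rho$ to be a small
positive power of it.
\end{proof}

\begin{corollary}\label{cor:two}
Let $K_1,K_2:\R^2\to\R$ and $\eps,\kappa>0$. The set of
$(z,t)\in Q\times[-1,1]$ for which
\[
|K_1(x,t)+\alpha(z)K_2(y,\beta(z)t)|\le\eps
\quad\text{and}\quad|K_1(x,t)|\ge\kappa
\]
has measure at most $C(\eps/\kappa)^c$, with $C,c$ independent of $K_1,K_2$.
\end{corollary}

\begin{proof}
Let $A=\{(x,t):|t|\le1,\ |K_1(x,t)|\ge\kappa\}$. The measure is at most
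\[
\int\chi(z)\,\one_A(x,t)\,
\widehat\psi\Big(\frac{K_1(x,t)+\alpha(z)K_2(y,\beta(z)t)}{\eps}\Big)\,dz\,dt .
\]
This is the integral in \eqref{dil} for the bounded functions
\[
u_1=\one_A(x,t)\,\psi(s)\,e^{-isK_1(x,t)/\eps},\qquad
u_2=e^{-isK_2(y,t)/\eps}.
\]
Pairing $u_1$ with a test function and integrating by parts once in $s$ shows
that $\norm{u_1}_-\lesssim\eps/\kappa$.
\end{proof}

\section{Replacement of $f_1,f_2$ by local exponentials}\label{s:exp}

Define the nonvanishing analytic functions $a=1/V_3\varphi_4$ and $b=\alpha a$.
To functions $F_1,F_2$ of one variable we associate
\begin{equation}
H(z)=a(z)F_1(x)+b(z)F_2(y).
\end{equation}

\begin{proposition}\label{prop:exp}
Let $\bff$ be as in Proposition~\ref{prop:main}, and suppose that $|\T(\bff)|$
is large. Then there are step functions $F_1,F_2,F_4$ and a large set
$E\subset Q$ such that, uniformly for $z\in E$,
\begin{equation}\label{approx}
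|F_1(x)|+|F_2(y)|=O(1),\quad |H(z)|\ge\tfrac14,\quad
H(z)=F_4(\varphi_4(z))+O\big((\lambda\ell)^{-1}\big).
\end{equation}
\end{proposition}

\subsection{Linearization}
For $z\in Q^*$, let $q(z)$ be the product of grid intervals that contains $z$,
and let $\varphi_j^z$ be the first order Taylor polynomial of $\varphi_j$ at
$z$. Keeping $f_3,f_4$ fixed and writing $z'=(x',y')$, define
\begin{gather*}
\T_z(g_1,g_2)=\ell^{-2}\int_{q(z)}g_1(x')\,g_2(y')\,
f_3(\varphi_3^z(z'))\,f_4(\varphi_4^z(z'))\,dz',\\
\Lambda(g_1,g_2)=\int_Q|\T_z(g_1,g_2)|\,dz .
\end{gather*}
On $q(z)$ we have $\varphi_j-\varphi_j^z=O(\ell^2)$, and $\eta$ varies by
$O(\ell)$. Since $f_3',f_4'=O(\lambda)$, it follows that
\[
\T(\bff)=\int_Q\eta(z)\,\T_z(f_1,f_2)\,dz+O(\lambda\ell^2+\ell).
\]
By \eqref{par} the error is negligible, so $\Lambda(f_1,f_2)$ is large.

The next lemma bounds $\Lambda$ in terms of local Fourier coefficients. Set
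\[
[g]=\sum_I\ \sup_{\xi\in\R}\Big|\int_Ig(x)e^{i\xi x}\,dx\Big|,
\]
where $I$ runs over the grid intervals.

\begin{lemma}\label{lem:U2}
If $|g_1|,|g_2|\le1$, then $\Lambda(g_1,g_2)\lesssim[g_j]^c$ for $j=1,2$.
\end{lemma}

\begin{proof}
By symmetry we may take $j=1$. For $x\in[m\ell,(m+1)\ell)$ and $i=1,2$, put
$g_{i,x}(v)=g_i(m\ell+\ell v)\one_{[0,1)}(v)$ and
\[
u_i(x,s,t)=\int g_{i,x}(v)\,\overline{g_{i,x}(v+s)}\;
\overline{g_{i,x}(v+t)}\,g_{i,x}(v+s+t)\,dv .
\]
Then $|u_i|\le1$, and $u_i$ vanishes unless $|s|,|t|\le1$.

After rescaling, $\T_z(g_1,g_2)$ is the integral over $\R^2$ of
$\Gamma(v)=g_{1,x}(v_1)g_{2,y}(v_2)$ against two functions bounded by $1$.
One is constant in the direction $e=(1,\alpha(z))$, and the other in the
direction $e'=(1,\beta(z))$. These directions are uniformly transverse, so two
applications of Cauchy--Schwarz remove both functions and give
\begin{align*}
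|\T_z(g_1,g_2)|^4&\lesssim\int\Gamma(v)\,\overline{\Gamma(v+se)}\;
\overline{\Gamma(v+te')}\,\Gamma(v+se+te')\,dv\,ds\,dt\\
&=\iint u_1(x,s,t)\,u_2(y,\alpha(z)s,\beta(z)t)\,ds\,dt .
\end{align*}
In particular the right side is nonnegative. Integrating against $\chi(z)$ and
using H\"older's inequality and Proposition~\ref{prop:dil}, we find that
$\Lambda(g_1,g_2)^4\lesssim\norm{u_1}_-^c$.

It remains to estimate $\norm{u_1}_-$. Write $g=g_{1,x}$. For fixed $v$, the
Fourier transform in $(s,t)$ of the integrand defining $u_1$ has, at each
frequency, the form
\[
g(v)\iint A(s)A'(t)\,g(v+s+t)\,ds\,dt,\qquad\norm{A}_2,\norm{A'}_2\le1 .
\]
By Plancherel's theorem this is at most $|g(v)|\,\norm{\widehat g}_\infty$ in
absolute value. So the Fourier transform of $u_1(x,\cdot,\cdot)$ is bounded by
$\norm{\widehat{g_{1,x}}}_\infty\le1$. Since $(1+|\xi|^2)^{-2}$ is integrable on
$\R^2$, we obtain
$\norm{u_1}_-^2\lesssim\int\norm{\widehat{g_{1,x}}}_\infty\,dx\le[g_1]$.
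\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp}}
Choose a unimodular function $\omega(z)$ such that the linear functional
$g\mapsto\int_Q\omega(z)\T_z(g,f_2)\,dz$ takes the value $\Lambda(f_1,f_2)$ at
$g=f_1$. Its absolute value is at most
$\Lambda(g,f_2)\lesssim\norm{g}_{L^1(J_0)}$, for a fixed bounded interval $J_0$.
It is therefore given by a function $h=O(1)$ supported in $J_0$, and
\[
\int f_1h=\Lambda(f_1,f_2),\qquad
\Big|\int gh\Big|\le\Lambda(g,f_2)\ \text{ for all bounded }g .
\]
Taking $g=\bar h$ gives
$\Lambda(\bar h,f_2)\ge\int|h|^2\gtrsim\Lambda(f_1,f_2)^2$. By
Lemma~\ref{lem:U2}, $[h]=[\bar h]$ is large.

Now choose a step function $F_1$ such that $\int gh\ge\frac12[h]$, where $g$ is
a suitable unimodular constant times $g_1(x)=e^{i\lambda F_1(x)x}$ on each grid
interval. These constants do not affect $\Lambda$, so $\Lambda(g_1,f_2)$ is
large. The same argument in the second variable gives a step function $F_2$ such
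that $\Lambda(g_1,g_2)$ is large, where $g_2(y)=e^{i\lambda F_2(y)y}$.
As $|\T_z(g_1,g_2)|\le1$, there are a large number $\delta$ and a large set
$E_0\subset Q$ on which $|\T_z(g_1,g_2)|\ge\delta$.

Let $z\in E_0$, and slice $q(z)$ into segments parallel to $(1,\alpha(z))$.
On each segment $\varphi_3^z$ is constant, and $w=\varphi_4^z(z')$ is an affine
parameter with $dx'=a(z)\,dw$ and $dy'=b(z)\,dw$. Thus $g_1(x')g_2(y')$ is a
unimodular constant times $e^{i\lambda H(z)w}$ on the segment. Hence there is an
interval $J$, contained in an $O(\ell)$ neighborhood of $\varphi_4(z)$, with
\begin{equation}\label{f4}
\Big|\int_Jf_4(w)\,e^{i\lambda H(z)w}\,dw\Big|\gtrsim\delta\ell .
\end{equation}
If $|H(z)|\le\frac14$ or $|H(z)|\ge4$, Bohr's inequality bounds the left side by
$O(\lambda^{-1})$. This is impossible, since $\delta\lambda\ell\to\infty$. So
$\frac14\le|H(z)|\le4$, and in particular $F_1(x)+\alpha(z)F_2(y)=O(1)$.
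Slicing in the direction $(1,\beta(z))$ and using $f_3$ shows in the same way
that $F_1(x)+\beta(z)F_2(y)=O(1)$. Since $\alpha-\beta$ does not vanish, the
first two assertions of \eqref{approx} hold on $E_0$.

To obtain the third, fix a grid interval $I$. Choose an interval $I^*$, of
length $L=C\ell$, that contains $J$ whenever $\varphi_4(z)\in I$. On $I^*$
expand $f_4(w)=\sum_kd_ke^{-2\pi ikw/L}$, so that $\sum_k|d_k|^2\le1$.
For $z\in E_0$ with $\varphi_4(z)\in I$, let $m=m(z)$ be the integer part of
$\lambda LH(z)/2\pi$. Termwise integration in \eqref{f4} gives
\[
\sum_k\frac{|d_k|}{1+|k-m|}\gtrsim\delta .
\]
As a function of $m\in\Z$, the left side has norm $O(1)$ in $l^4$, by Young's
inequality $l^2*l^{4/3}\subset l^4$. So $m(z)$ takes only $O(\delta^{-4})$
values. Let $m_I$ be a value taken on a set of greatest measure. Keep only those
$z$ with $m(z)=m_I$, and put $F_4=2\pi m_I/(\lambda L)$ on $I$. Doing this for
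every $I$ leaves a set $E$ with $|E|\gtrsim\delta^4|E_0|$ on which
\eqref{approx} holds. \qed

\section{An approximate functional equation}\label{s:eq}

\begin{proposition}\label{prop:sub}
If $F_1,F_2,F_4$ are step functions and \eqref{approx} holds on $E\subset Q$,
then $E$ is not large.
\end{proposition}

Throughout this section we suppose, to the contrary, that $E$ is large.

Let $t\mapsto z_t$ be the integral curve of $V_4$ with $z_0=z$. Fix $t_0>0$ so
small that $z_t$ is analytic in $(z,t)\in Q\times[-t_0,t_0]$ and stays in $Q^*$.
For every $A\subset Q$ and $0<\rho\le t_0$,
\begin{equation}\label{pairs}
|\{(z,t):|t|\le\rho,\ z\in A,\ z_t\in A\}|\gtrsim\rho\,|A|^2 .
\end{equation}
To see this, use the coordinates $(x,\varphi_4)$, in which the flow is
translation in $x$. Cut the $x$ axis into intervals of length $\rho$, and apply
Cauchy--Schwarz. Since $\varphi_4$ is constant along the flow, \eqref{approx}
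gives
\begin{equation}\label{inv}
H(z_t)-H(z)=O\big((\lambda\ell)^{-1}\big)\qquad\text{whenever }z,z_t\in E .
\end{equation}
We will use \eqref{inv} first for $|t|\le r$, and then for $|t|\le t_0$.

\subsection{Exact solutions}
The main hypothesis enters only through the next lemma. Define
\[
\gamma_1=\frac{V_4a}{a},\qquad\gamma_2=\frac{V_4b}{\beta b},
\]
so that for differentiable functions $\Phi_1(x)$ and $\Phi_2(y)$,
\begin{equation}\label{ode}
V_4(a\Phi_1+b\Phi_2)=
a\big[\Phi_1'+\gamma_1\Phi_1+\alpha\beta(\Phi_2'+\gamma_2\Phi_2)\big].
\end{equation}

\begin{lemma}\label{lem:exact}
If real analytic functions $\Phi_1(x),\Phi_2(y)$ satisfy
$V_4(a\Phi_1+b\Phi_2)=0$ in an open rectangle contained in $Q$, then both vanish
there. Consequently $\gamma_1$ is not a function of $x$ alone, and $\gamma_2$ is
not a function of $y$ alone.
\end{lemma}

\begin{proof}
Near any point of the rectangle, $a\Phi_1+b\Phi_2=-\Phi_4\circ\varphi_4$ for
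some analytic $\Phi_4$. Let $G_j'=\Phi_j$ for $j=1,2,4$. Then
\[
V_3\big(G_1(x)+G_2(y)+G_4\circ\varphi_4\big)
=\Phi_1+\alpha\Phi_2+a^{-1}\,\Phi_4\circ\varphi_4=0,
\]
so the sum in parentheses is locally an analytic function of $\varphi_3$.
By Hypothesis~\ref{H:main}, $G_1$ and $G_2$ are constant.
If $\gamma_j$ depended only on the $j$th coordinate, then by \eqref{ode} we
would get a nonzero solution by taking $\Phi_j=\exp(-\int\gamma_j)$ and the
other function zero.
\end{proof}

\subsection{Approximate derivatives}
We show that the bracket in \eqref{ode} nearly vanishes for $F_1,F_2$, with
suitable functions standing in for the derivatives.

\begin{lemma}\label{lem:der}
There are real functions $P_1,P_2$ and a large set $E'\subset E$ on which
\begin{equation}\label{der}
P_1(x)+\gamma_1(z)F_1(x)+(\alpha\beta)(z)\big(P_2(y)+\gamma_2(z)F_2(y)\big)
=O(\mu^2).
\end{equation}
\end{lemma}

\begin{proof}
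Put $R(z)=\gamma_1(z)F_1(x)+(\alpha\beta\gamma_2)(z)F_2(y)$, which is $O(1)$ on
$E$, and
\[
K_j(u,t)=r^{-1}\big(F_j(u+rt)-F_j(u)\big),\qquad j=1,2.
\]
By \eqref{pairs}, the set
$\G=\{(z,t):|t|\le1,\ z\in E,\ z_{rt}\in E\}$ is large. We will remove
negligible sets from $\G$ without renaming it.

First remove the pairs with $|t|<\mu$. Next, note that
$z_{rt}=(x+rt,\,y+r\beta(z)t+O(r^2))$, and remove the pairs for which
$y+r\beta(z)t$ lies within $Cr^2$ of $\ell\Z$. Since $r\ge\ell$, these form a
set of measure $O(r^2/\ell)=O(\mu^4)$. For the remaining pairs, the step
function $F_2$ has the same value at $y+r\beta(z)t$ as at the second coordinate
of $z'=z_{rt}$. Therefore
\begin{multline*}
H(z')-H(z)=r\,a(z')\big[K_1(x,t)+\alpha(z')K_2(y,\beta(z)t)\big]\\
+\big(a(z')-a(z)\big)F_1(x)+\big(b(z')-b(z)\big)F_2(y).
\end{multline*}
Divide by $r\,a(z')$, and expand $a,b,\alpha$ about $z$. By \eqref{inv} and
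\eqref{par}, we have on $\G$
\begin{equation}\label{first}
K_1(x,t)+\alpha(z)K_2(y,\beta(z)t)+tR(z)
=O\big(\mu^4+r|K_2(y,\beta(z)t)|\big).
\end{equation}

The right side is $O(1)$, because $F_2$ is bounded at both $z$ and $z'$.
Apply Corollary~\ref{cor:two} with $\eps=C$ and $\kappa=r^{-1/2}$. After
removing a negligible set we have $|K_1(x,t)|\le r^{-1/2}$ on $\G$, and hence
also $K_2(y,\beta(z)t)=O(r^{-1/2})$. So \eqref{first} improves to
\begin{equation}\label{second}
K_1(x,t)+\alpha(z)K_2(y,\beta(z)t)+tR(z)=O(\mu^4)\qquad\text{on }\G .
\end{equation}

The term $tR(z)$ is linear in $t$, and this lets us cancel it. For
$|\theta|\le1$ let $K_j^\theta(u,t)=K_j(u,\theta t)-\theta K_j(u,t)$. If $(z,t)$
and $(z,\theta t)$ both lie in $\G$, then by \eqref{second}
\[
K_1^\theta(x,t)+\alpha(z)K_2^\theta(y,\beta(z)t)=O(\mu^4).
\]
By Corollary~\ref{cor:two} again, the set of such $(z,t)$ with
$|K_1^\theta(x,t)|\ge\mu^3$ has measure $O(\mu^c)$, uniformly in $\theta$.

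Consider the triples $(z,t,t')$ with $(z,t),(z,t')\in\G$ and $|t'|\le|t|$.
They form a set of measure $\gtrsim|\G|^2$, by Cauchy--Schwarz and symmetry.
Write $t'=\theta t$, so that $dt'=|t|\,d\theta\le d\theta$. Outside a negligible
set of triples we then have $|K_1^\theta(x,t)|<\mu^3$, and since $|t'|\ge\mu$,
\[
\frac{K_1(x,t')}{t'}=\frac{K_1(x,t)}{t}+O(\mu^2).
\]
Divide \eqref{second} by $t$, and change variables to $t''=\beta(z)t$. We
conclude that
\[
\frac{K_1(x,t')}{t'}+(\alpha\beta)(z)\,\frac{K_2(y,t'')}{t''}+R(z)=O(\mu^2)
\]
for a large set of $(z,t',t'')$ with $z\in E$ and $t',t''=O(1)$. By Fubini's
theorem we can fix $t',t''$ so that this holds for a large set $E'$ of points
$z$. Take $P_1(x)=K_1(x,t')/t'$ and $P_2(y)=K_2(y,t'')/t''$.
\end{proof}

\subsection{Elimination}\label{ss:elim}
Relation \eqref{der} involves only functions of $x$ and functions of $y$.
It can therefore be solved for $F_1,F_2$ in terms of finitely many numbers.

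Let $X$ be the box of all $\bp=(x_0,x_1,y_0,y_1)$ with $(x_i,y_i)\in Q$ for
$i=0,1$. Let $E_\bp$ be the set of $z=(x,y)$ for which the whole grid
$\{x_0,x_1,x\}\times\{y_0,y_1,y\}$ lies in $E'$. Two applications of H\"older's
inequality give
\begin{equation}\label{grids}
\int_X|E_\bp|\,d\bp\gtrsim|E'|^9 .
\end{equation}
Let $\bw(\bp)\in\R^8$ list the values of $F_1,P_1$ at $x_0,x_1$ and the values
of $F_2,P_2$ at $y_0,y_1$.

Let $z\in E_\bp$. Subtracting \eqref{der} at $(x,y_1)$ from \eqref{der} at
$(x,y_0)$ eliminates $P_1(x)$. Likewise, after division by $\alpha\beta$, the
relations at $(x_0,y)$ and $(x_1,y)$ allow us to eliminate $P_2(y)$. The result
is
\begin{align*}
D_1(\bp,x)F_1(x)&=N_1(\bp,x)\cdot\bw(\bp)+O(\mu^2),
&D_1&=\gamma_1(x,y_0)-\gamma_1(x,y_1),\\
D_2(\bp,y)F_2(y)&=N_2(\bp,y)\cdot\bw(\bp)+O(\mu^2),
&D_2&=\gamma_2(x_0,y)-\gamma_2(x_1,y).
\end{align*}
Here $N_1,N_2$ take values in $\R^8$, are analytic for $\bp\in X$ and
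$z\in Q^*$, and are determined by the $\varphi_j$ alone. Put $D=D_1D_2$ and
$N=aD_2N_1+bD_1N_2$. Then $D\not\equiv0$ by Lemma~\ref{lem:exact}, and
\begin{equation}\label{DH}
D(\bp,z)H(z)=N(\bp,z)\cdot\bw(\bp)+O(\mu^2)\qquad\text{for }z\in E_\bp .
\end{equation}

For $(z,t)\in Y=Q\times[-t_0,t_0]$ define
\[
M(\bp,z,t)=D(\bp,z)N(\bp,z_t)-D(\bp,z_t)N(\bp,z).
\]
We check that $M$ and $N$ satisfy \eqref{kernel} whenever
$D(\bp,\cdot)\not\equiv0$, and thus for almost every $\bp$. Suppose that
$M(\bp,\cdot)\cdot\bw\equiv0$ for some vector $\bw$. In a small rectangle where
$D(\bp,\cdot)\ne0$, the function
\[
\frac{N\cdot\bw}{D}=a\,\frac{N_1\cdot\bw}{D_1}+b\,\frac{N_2\cdot\bw}{D_2}
\]
is then annihilated by $V_4$. The two quotients on the right are analytic
functions of $x$ and of $y$ respectively, so they vanish by
Lemma~\ref{lem:exact}. By analytic continuation,
$N(\bp,\cdot)\cdot\bw\equiv0$.

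Finally, consider the set of $(\bp,z,t)\in X\times Y$ for which
\[
z\in E_\bp,\qquad z_t\in E_\bp,\qquad|D(\bp,z)|\ge8\mu .
\]
The first two conditions define a set of measure
$\gtrsim\int_X|E_\bp|^2\,d\bp$ by \eqref{pairs}, and this is large by
\eqref{grids}. The third removes only a negligible set, by
Lemma~\ref{lem:vdc}(b). So our set is large. On it, \eqref{DH}, \eqref{inv} and
the bound $|H|\ge\frac14$ give
\begin{gather*}
M(\bp,z,t)\cdot\bw(\bp)
=D(\bp,z)D(\bp,z_t)\big(H(z_t)-H(z)\big)+O(\mu^2)=O(\mu^2),\\
|N(\bp,z)\cdot\bw(\bp)|\ge2\mu-O(\mu^2)\ge\mu .
\end{gather*}
By Lemma~\ref{lem:lin}, the set has measure $O(\mu^c)$ and is negligible.
This contradiction proves Proposition~\ref{prop:sub}. \qed

\section{Conclusion of the proof}

Suppose that Proposition~\ref{prop:main} fails. Then for each $n\ge1$ there are
$\lambda_n\ge1$ and $\bff_n$ satisfying its hypotheses, with
$|\T(\bff_n)|>n\lambda_n^{-1/n}$. Since $\T(\bff_n)=O(1)$, we have
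$\lambda_n\to\infty$, and $|\T(\bff_n)|$ is large in the sense of
\S\ref{s:par}. Proposition~\ref{prop:exp} now produces a large set on which
\eqref{approx} holds, and Proposition~\ref{prop:sub} says that there is none.
This proves Proposition~\ref{prop:main}, and with it
Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain,
\emph{A nonlinear version of Roth's theorem for sets of positive density in the
real line}, J. Analyse Math. 50 (1988), 169--181.

\bibitem{CCW} A.~Carbery, M.~Christ and J.~Wright,
\emph{Multidimensional van der Corput and sublevel set estimates},
J. Amer. Math. Soc. 12 (1999), 981--1015.

\bibitem{triosc} M.~Christ,
\emph{On trilinear oscillatory integral inequalities and related topics},
arXiv:2007.12753.

\bibitem{quad} M.~Christ,
\emph{On implicitly oscillatory quadrilinear integrals}, arXiv:2204.03780.

\bibitem{sublevel} M.~Christ,
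\emph{A three term sublevel set inequality}, arXiv:2204.04346.

\bibitem{CDR} M.~Christ, P.~Durcik and J.~Roos,
\emph{Trilinear smoothing inequalities and a variant of the triangular Hilbert
transform}, Adv. Math. 390 (2021), 107863.

\bibitem{CZ} M.~Christ and Z.~Zhou,
\emph{A class of singular bilinear maximal functions}, arXiv:2203.16725.

\bibitem{DR} P.~Durcik and J.~Roos,
\emph{A new proof of an inequality of Bourgain}, arXiv:2210.01326.

\bibitem{Gow} W.~T.~Gowers,
\emph{A new proof of Szemer\'edi's theorem},
Geom. Funct. Anal. 11 (2001), 465--588.

\bibitem{HL} M.~Hsu and F.~Y.-H.~Lin,
\emph{Smoothing inequalities for corner-type bilinear averages: geometric
characterization and applications}, arXiv:2410.15791.

\bibitem{JMR} J.-L.~Joly, G.~M\'etivier and J.~Rauch,
\emph{Trilinear compensated compactness and nonlinear geometric optics},
Ann. of Math. (2) 142 (1995), 121--169.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an,
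\emph{On a problem of K.~Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.

\bibitem{PP} S.~Peluse and S.~Prendiville,
\emph{Quantitative bounds in the nonlinear Roth theorem}, arXiv:1903.02592.

\bibitem{Stein} E.~M.~Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory
Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
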